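\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{Exact Relations between Spectral Correlations and Local Response\\ in Open Disordered Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any invertible matrix multiplied by independent random phases, we express the parametric correlator of the density of states, up to its angular average, through single-site response functions. The relation is exact for every system size, disorder strength and perturbation, and it does not require unitarity. A companion sum rule equates a pair energy of the complex eigenvalues to an entropy of the left and right eigenvectors. For Gaussian matrix pencils with any variance profile it implies that, in the absence of level clustering, the compressibility of the complex spectrum and the information dimension obey $\chi+D_1/d=1$. For non-Hermitian Anderson Hamiltonians we obtain a sum rule with an explicit remainder.
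\end{abstract}
\maketitle

When a disordered sample is perturbed locally, each level shifts by an amount set by its eigenfunction at that point. Level statistics and response functions are therefore linked. In this Letter we give the link an exact form without assuming that probability is conserved. The results cover \emph{open} systems, whose eigenvalues are complex, at any strength of disorder.

For closed systems the basic result is due to Taniguchi, Simons and Altshuler~\cite{TSA}, who extended a random-matrix identity~\cite{TAA} to samples of finite conductance. They related the derivative of the density of states (DoS) correlator $k$ with respect to the squared perturbation strength $X^2$ to the local density response. Their derivation uses the nonlinear $\sigma$-model. It needs a Hermitian Hamiltonian, a weak local perturbation, and a localization length much longer than the mean free path. The relation was later formulated as a Ward identity~\cite{Taniguchi97} and connected with fidelity decay~\cite{Kohler}. It governs the change of $k$ with $X$, but does not give the spectral correlations of one system in terms of that system's own response. Chalker, Lerner and Smith~\cite{CLS} took this further step by approximately decoupling eigenvalues from eigenfunctions. Their theory yields the level compressibility $\chi$ at weak multifractality~\cite{CKL}. Bogomolny and Giraud~\cite{BG} conjectured the general law $\chi+D_1/d=1$, where $D_1$ is the information dimension of the eigenfunctions in $d$ dimensions, and it has strong numerical support~\cite{Jiricek}.

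Much less is known for open systems. Parametric correlations of complex eigenvalues, and their connection with eigenvector overlaps, have recently been worked out for mean-field ensembles~\cite{BCH,FL,Fyodorov26}. At non-Hermitian Anderson transitions the compressibility has been measured numerically~\cite{HS,LOS}. To our knowledge, no relation between it and the eigenvectors has been derived. We find exact relations that hold beyond mean field, and identify the eigenvector weights that enter them.

Consider the $N\times N$ matrix
\begin{equation}
H=UM,\qquad U=\operatorname{diag}(e^{-i\phi_1},\dots,e^{-i\phi_N}),
\label{model}
\end{equation}
where the phases $\phi_x$ are independent and uniform and $M$ is \emph{any} invertible complex matrix. For unitary $M$ this is a network model~\cite{CC} or a Floquet operator. A nonunitary $M$ describes loss and gain. A symmetric $M$ describes a reciprocal system, since $H$ is similar to $U^{1/2}MU^{1/2}$. By averaging over $M$ one reaches every ensemble that is invariant under rephasing of its rows, including non-Hermitian band and power-law banded matrices with independent isotropic entries.

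The eigenvalues $\lambda_n$ are simple with probability one. Let $l_n$ and $r_n$ be the left (row) and right eigenvectors, with $\sum_xl_n(x)r_n(x)=1$. The response at site $x$ is
\begin{equation}
g_x(z)=z\,[(z-H)^{-1}]_{xx}=\sum_n\frac{z\,\nu_{nx}}{z-\lambda_n},\qquad
\nu_{nx}=l_n(x)r_n(x)=i\frac{\partial\ln\lambda_n}{\partial\phi_x}.
\label{g}
\end{equation}
The weights $\nu_{nx}$ are complex, and $\sum_x\nu_{nx}=1$. We map the response into the unit disk by
\begin{equation}
\beta_x=\frac{g_x}{g_x-1}\quad\text{if }\re g_x\le\tfrac12,\qquad
\beta_x=\frac{\bar g_x-1}{\bar g_x}\quad\text{if }\re g_x>\tfrac12 .
\label{beta}
\end{equation}
The DoS in the complex plane is $\rho(z)=\Delta\Phi(z)/4\pi$, where $\Phi(z)=\ln|\det(z-H)|^2$ and $\Delta$ is the Laplacian.

Take two systems $H_j=UM_j$ with the same phases, probed at $z_j=|z_j|e^{i\theta_j}$. No relation between $M_1$ and $M_2$ is assumed. The perturbation that leads from one to the other may be strong and nonlocal, and it may break any symmetry. Let $C=\Cov(\Phi_1(z_1),\Phi_2(z_2))$, and let $k=\Delta_1\Delta_2C/(4\pi)^2$ be the connected DoS correlator. We will prove that
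\begin{equation}
\frac{\partial C}{\partial\theta_1}=2\sum_x\big\langle\arg(1-\beta_{1x}\bar\beta_{2x})\big\rangle,
\qquad
\frac{\partial k}{\partial\theta_1}=\frac{\Delta_1\Delta_2}{8\pi^2}\sum_x\big\langle\arg(1-\beta_{1x}\bar\beta_{2x})\big\rangle .
\label{main}
\end{equation}
The first form holds for all but finitely many values of $|z_2|$, and the second holds as an identity of distributions. Every nonzero angular harmonic of $k$ is thus fixed by single-site response statistics \emph{at the same value of the perturbation}, even when $M_1=M_2$. In a closed system the zeroth harmonic vanishes, because all $N$ eigenvalues stay on the unit circle, and $k$ is determined completely.

For a single system there is also a relation in which only eigenvalues and eigenvectors appear. For every invertible $M$,
\begin{equation}
\Big\langle\sum_{n\ne m}W(\lambda_n,\lambda_m)\Big\rangle
=\Big\langle\sum_{n,x}(\re\nu_{nx})\ln|\nu_{nx}|^2\Big\rangle ,
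\label{sumrule}
\end{equation}
where the left-hand sum is over ordered pairs and
\begin{equation}
W(\lambda,\mu)=-\ln|\lambda-\mu|^2+\re\frac{\lambda\ln|\lambda|^2-\mu\ln|\mu|^2}{\lambda-\mu}
=-\ln|1-q|^2-\ln|q|^2\,\re\frac{q}{1-q},\qquad q=\frac{\mu}{\lambda}.
\label{W}
\end{equation}
Equations~(\ref{main}) and~(\ref{sumrule}) are our main results.

The second term of $W$ vanishes in a closed system but is essential in an open one. For example, let $M_{11}=1$, $M_{22}=m\in(0,1)$ and $M_{12}=M_{21}=c$, with $c$ real and small. To order $c^2$ both sides of Eq.~(\ref{sumrule}) equal $4c^2m/(1-m^2)$. Writing each pair with $|q|<1$, one finds that all of this comes from the second term.

The sum rule can be stated in terms of a form factor. With $s_{nm}=\big|\ln|\lambda_n/\lambda_m|\big|$ and $\theta_{nm}=\arg(\lambda_n/\lambda_m)$,
\begin{equation}
S\equiv-\frac1N\Big\langle\sum_{n,x}(\re\nu_{nx})\ln|\nu_{nx}|\Big\rangle=\sum_{t=1}^\infty\frac{1-K(t)}{t},\qquad
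K(t)=\frac1N\Big\langle\sum_{n,m}(1+ts_{nm})e^{-ts_{nm}}\cos t\theta_{nm}\Big\rangle .
\label{K}
\end{equation}
Here $K(t)$ is the dissipative form factor~\cite{LPC} of the points $\ln\lambda_n$ at angular wave number $t$, averaged over the radial wave number $\kappa$ with weight $2t^3/[\pi(t^2+\kappa^2)^2]$. For unitary $M$, $S$ is the Shannon entropy and Eq.~(\ref{K}) has the form suggested by Ref.~\cite{BG}. In the open case, which is our concern, $S$ is a biorthogonal entropy of the kind used in nonunitary spin chains~\cite{CJS}. Both eigenvectors must enter. A diagonal similarity transformation preserves the class~(\ref{model}) and the spectrum, yet for generic $M$ it can concentrate all the right eigenvectors on one site.

The weights in $S$ have no fixed sign, but in an important family of ensembles the average makes them positive. Let $A$ and $B$ have independent circular complex Gaussian entries of mean zero, with $\langle|A_{xy}|^2\rangle=\langle|B_{xy}|^2\rangle=\sigma_{xy}^2$. The profile $\sigma$ is arbitrary apart from $\sigma_{xx}>0$. It may describe short-range or power-law hopping in any dimension. The eigenvalues of $H=AB^{-1}$ solve the pencil problem $(A-\lambda_nB)\psi_n=0$, $l_n(A-\lambda_nB)=0$. Their joint law is invariant under rotations of the Riemann sphere, so the whole spectrum is in one phase and no unfolding is needed. To each eigenvalue we attach the probability distribution
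\begin{equation}
p_{nx}\propto|l_n(x)|^2\sum_y\sigma_{xy}^2|\psi_n(y)|^2,\qquad\sum_xp_{nx}=1 .
\label{p}
\end{equation}
It is the share of row $x$ in the mean square displacement of $\lambda_n$ under weak additional disorder. Its mean Shannon entropy is exactly
\begin{equation}
S_p\equiv-\frac1N\Big\langle\sum_{n,x}p_{nx}\ln p_{nx}\Big\rangle=2S
=\frac1N\Big\langle\sum_{n\ne m}(1+\ln u_{nm})\Big\rangle,\qquad
u_{nm}=\frac{|\lambda_n-\lambda_m|^2}{(1+|\lambda_n|^2)(1+|\lambda_m|^2)} .
\label{pencil}
\end{equation}
The logarithmic energy on the right was known for the constant profile, which is the determinantal spherical ensemble~\cite{Krishnapur,AZ,ACF}. That case provides a check. Its pair correlation $R_2=1-(1-u)^{N-1}$ gives $\sum_{j=2}^N1/j$, which is the mean entropy of a uniformly random complex unit vector.

Equation~(\ref{pencil}) determines the compressibility. The variable $u$ is the fraction of the sphere covered by a cap. Let $n(u)$ be the mean number of other eigenvalues in such a cap centered on an eigenvalue. The compressibility at scale $u$ is $\chi(u)=1+n(u)-Nu$, that is, $1+N\int_0^u(R_2-1)\,du'$. Since $\int_{1/N}^1n(u)\,du/u=N^{-1}\langle\sum_{n\neq m}\min(\ln N,-\ln u_{nm})\rangle$, Eq.~(\ref{pencil}) is equivalent to
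\begin{equation}
S_p+\Gamma=(1-\bar\chi)\ln N,\qquad
\bar\chi=\frac1{\ln N}\int_{1/N}^1\chi(u)\frac{du}{u},\qquad
\Gamma=\frac1N\Big\langle\sum_{n\ne m}\ln^+\frac{1}{Nu_{nm}}\Big\rangle ,
\label{exactchi}
\end{equation}
where $\ln^+=\max(\ln,0)$. The term $\Gamma\ge0$ involves only pairs closer than the mean spacing, and it is at most $\sup_{u<1/N}R_2(u)$. Now let $N=L^d\to\infty$, with $S_p/\ln L\to D_1$ and $\bar\chi\to\chi$. The latter holds if $\chi(u)$ is bounded and has a plateau at the value $\chi$ for $1/N\ll u\ll1$. Then $\chi+D_1/d\le1$ with no further assumption, and
\begin{equation}
\chi+D_1/d=1
\label{law}
\end{equation}
if and only if $\Gamma=o(\ln N)$. It suffices that $R_2$ stay bounded below the mean spacing. The law conjectured for real spectra therefore holds for these complex spectra, at any strength of multifractality, with $D_1$ computed from the left-right weights~(\ref{p}).

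Our last result concerns Hamiltonians with no phase invariance. Let the entries of $H$ be independent circular complex Gaussians shifted by arbitrary means. The off-diagonal variances are arbitrary and may vanish, and the diagonal variances equal $\tau>0$. This includes the Anderson model with fixed hopping and a complex Gaussian potential. Fix $z$, and weight each eigenvalue by its mean square velocity $O_n=\sum_x|\nu_{nx}|^2$:
\[
[F]=\frac1{\rho_O}\Big\langle\sum_n\delta^2(z-\lambda_n)\,O_nF_n\Big\rangle ,
\]
where $\rho_O$ is defined by $[1]=1$. Put $S_O=-[O_n^{-1}\sum_x|\nu_{nx}|^2\ln|\nu_{nx}|^2]$. The number of eigenvalues missing from a disk of radius $R$ around an eigenvalue at $z$ is
\[
Q(R)=\langle\#\{m:|\lambda_m-z|<R\}\rangle-[\#\{m\ne n:|\lambda_m-z|<R\}] .
\]
With $\Theta$ the step function, we will show that
\begin{equation}
\int_0^\infty\big\{Q(R)-\Theta(R^2-\tau)\big\}\frac{dR^2}{R^2}
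=S_O+\frac1{2\pi\rho_O}\Big(\frac{\partial\Var\Phi(z)}{\partial\tau}+\frac{N\epsilon}{\tau}\Big),
\qquad|\epsilon|\le c_0,\quad\Var\Phi(z)\le c_0N,
\label{anderson}
\end{equation}
where $c_0$ is an absolute constant. If all means vanish and $z=0$, the weighting can be removed. In that case $\rho_O$ is the mean DoS, $Q$ may be computed with the ordinary average, and $S_O$ may be replaced by the mean Shannon entropy of $|\nu_{nx}|^2/O_n$. The only cost is an added term between $0$ and $\ln2$.

When $\rho_O$ is of order $N$, the main terms of Eq.~(\ref{anderson}) have the structure of Eq.~(\ref{exactchi}), with $Q$ in the role of $1-\chi$. The remainder is then $O(1)$ after averaging with weight $\rho_O$ over any fixed interval of $\tau$, because its first part is the derivative of a quantity bounded by $c_0N$. This is the relevant statement for ensembles that are critical over a range of $\tau$, as power-law banded matrices~\cite{GKR} are expected to be. At an isolated critical point one needs in addition $\partial_\tau\Var\Phi=o(N\ln N)$, which we have not proved.

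We turn to the derivations. We will repeatedly use the fact that the logarithm of the modulus of a nonzero polynomial, or trigonometric polynomial, is locally in $L^p$ for every finite $p$.

Set $w_x=ze^{i\phi_x}$ and $P(w)=\det(\operatorname{diag}w-M)$, so that $\Phi=\ln|P|^2$. In each variable $P$ is affine, $P=a_x+c_xw_x$, where $a_x$ and $c_x$ do not depend on $\phi_x$. Cramer's rule gives $g_x=c_xw_x/P$. Hence $\beta_x$ is $-c_xw_x/a_x$ or its reflection in the unit circle, whichever lies in the disk. In both cases $\beta_x$ is $e^{i\phi_x}$ times a quantity independent of $\phi_x$, and
\begin{equation}
\Phi=\ln\max\big(|a_x|^2,|c_xz|^2\big)+\ln|1-\beta_x|^2 .
\label{split}
\end{equation}
The first term does not depend on $\phi_x$, and the second has zero average over $\phi_x$. Integrating over one site variable in this way is a standard device in localization theory~\cite{SW}.

To obtain Eq.~(\ref{main}), shift the phases of the first system alone, $\phi_x\to\phi_x+\alpha_x$, and call the resulting covariance $C(\alpha)$. Insert Eq.~(\ref{split}) for both systems and average over $\phi_x$ first. The cross terms vanish, and
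\begin{equation}
C(\alpha)=2\re\sum_{j\ge1}\frac{\langle(\beta_{1x}\bar\beta_{2x})^j\rangle}{j^2}+(\text{terms independent of }\alpha_x).
\label{dilog}
\end{equation}
The phase average of $|a_x|^2-|c_xz|^2$ is a polynomial in $|z|^2$ that equals $|\det M|^2$ at $z=0$. Except at finitely many radii, this trigonometric polynomial is therefore nonzero, and $|\beta_{2x}|<1$ almost surely. Since $\beta_{1x}\propto e^{i\alpha_x}$, differentiation gives $\partial C/\partial\alpha_x=2\langle\arg(1-\beta_{1x}\bar\beta_{2x})\rangle$. The argument is bounded by $\pi/2$, and at any given $\alpha$ it is almost surely continuous in $\alpha$. By dominated convergence $C(\alpha)$ is continuously differentiable. A rotation of $z_1$ is a common shift of all the $\alpha_x$, so $\partial C/\partial\theta_1=\sum_x\partial C/\partial\alpha_x$. This proves Eq.~(\ref{main}).

The relation of Ref.~\cite{TSA} corresponds to the second derivative of Eq.~(\ref{dilog}). For unitary $M_j$ and $|z_j|<1$, let the $\alpha_x$ be independent Gaussians of variance $X^2$. Averaging over them gives $\partial C/\partial X^2=\frac12\sum_x\partial^2C/\partial\alpha_x^2=-\re\sum_x\langle g_{1x}\bar g_{2x}\rangle$, which is the network form of that relation.

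To prove Eq.~(\ref{sumrule}), we first check that the spectrum is simple. Suppose that the discriminant in $z$ of $\det(z\operatorname{diag}v-M)$ vanished for all $v$. By Gauss's lemma, this polynomial in $(z,v)$ would have a repeated factor involving $z$. The polynomial is affine in each $v_x$, so that factor could not involve $v$. It would then divide the value at $v=0$, a nonzero constant, which is impossible. The discriminant is thus a nonzero trigonometric polynomial in the phases. Since the $|\lambda_n|$ lie between the extreme singular values of $M$, it also follows that $\sum_{n\ne m}\big|\ln|\lambda_n-\lambda_m|\big|$ has all moments.

Next we need an integral. For $\lambda\ne0$, $\mu\ne\lambda$ and complex $\nu$,
\begin{equation}
\frac2\pi\int\frac{d^2z}{|z|^2}\,\im\frac{\nu z}{z-\lambda}\,\im\frac{z}{z-\mu}
=-(\re\nu)\ln\Big|1-\frac\mu\lambda\Big|^2+\ln\Big|\frac\mu\lambda\Big|^2\re\frac{\nu\mu}{\mu-\lambda}.
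\label{integral}
\end{equation}
Write $z=e^{s+i\theta}$, and similarly for $\lambda$ and $\mu$. The geometric series gives, up to a term independent of $\theta$,
\[
\im\frac{\nu z}{z-\lambda}=-\sum_{t\ge1}e^{-t|s-s_\lambda|}\im\big(\tilde\nu\,e^{it(\theta-\theta_\lambda)}\big),
\]
where $\tilde\nu=\nu$ for $s<s_\lambda$ and $\tilde\nu=\bar\nu$ for $s>s_\lambda$. The second factor in Eq.~(\ref{integral}) has no term independent of $\theta$. The left side is therefore
\[
2\re\sum_{t\ge1}e^{it(\theta_\mu-\theta_\lambda)}\int ds\;\tilde\nu\,e^{-t|s-s_\lambda|-t|s-s_\mu|}.
\]
With $h=|s_\lambda-s_\mu|$, this equals $2\re\sum_tq^t(t^{-1}\re\nu+h\nu)$, where $q$ is whichever of $\mu/\lambda$ and $\lambda/\mu$ lies in the unit disk. Summing the series gives Eq.~(\ref{integral}) in both cases. The case $h=0$ follows by continuity, and both sides vanish at $\mu=0$.

Fix $x$, and let $\mu_1,\dots,\mu_{N-1}$ be the eigenvalues of $H$ with row and column $x$ deleted. They do not depend on $\phi_x$. Define
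\begin{equation}
J_x=\frac2\pi\int\frac{d^2z}{|z|^2}\,\im g_x(z)\sum_j\im\frac{z}{z-\mu_j}.
\label{J}
\end{equation}
Because $\im g_x=-\frac12\partial\Phi/\partial\phi_x$, the average of $J_x$ over $\phi_x$ is zero, provided that the two integrations may be exchanged. By Eq.~(\ref{split}), the average of $|\im g_x|$ over $\phi_x$ is
\[
\frac1\pi\ln\frac{1+|\beta_x|}{1-|\beta_x|}=\frac1\pi\ln\frac{(|a_x|+|c_xz|)^2}{\big||a_x|^2-|c_xz|^2\big|}.
\]
As a function of $z$ this is locally in $L^3$ and tends to zero at infinity. The remaining factor in Eq.~(\ref{J}) is locally in $L^{3/2}$ and decays as $|z|^{-3}$. Fubini's theorem therefore applies.

We now evaluate $J_x$ for a given realization. Write $\nu_n=\nu_{nx}$, and suppose first that no $\nu_n$ vanishes. Expanding the identity
\[
\sum_m\frac{\nu_m}{z-\lambda_m}=\frac{\prod_j(z-\mu_j)}{\prod_m(z-\lambda_m)}
\]
to the first two orders at $z=\lambda_n$ gives
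\begin{equation}
\prod_j(\lambda_n-\mu_j)=\nu_n\prod_{m\ne n}(\lambda_n-\lambda_m),\qquad
\sum_j\frac{\nu_n}{\lambda_n-\mu_j}=\sum_{m\ne n}\frac{\nu_n+\nu_m}{\lambda_n-\lambda_m}.
\label{minor}
\end{equation}
The first of these is the classical eigenvector-eigenvalue identity~\cite{DPTZ}. Insert Eq.~(\ref{g}) into Eq.~(\ref{J}) and apply Eq.~(\ref{integral}). The coefficient of $\ln|\mu_j|^2$ is $\re g_x(\mu_j)$, which is zero. The remaining terms are
\[
J_x=-\sum_{n,j}(\re\nu_n)\ln|\lambda_n-\mu_j|^2+\sum_{n,j}\ln|\lambda_n|^2\,\re\frac{\lambda_n\nu_n}{\lambda_n-\mu_j}.
\]
Equation~(\ref{minor}) now eliminates the $\mu_j$ entirely:
\begin{equation}
J_x=-\sum_n(\re\nu_n)\Big(\ln|\nu_n|^2+\sum_{m\ne n}\ln|\lambda_n-\lambda_m|^2\Big)
+\sum_{n<m}\re\Big\{(\nu_n+\nu_m)\frac{\lambda_n\ln|\lambda_n|^2-\lambda_m\ln|\lambda_m|^2}{\lambda_n-\lambda_m}\Big\}.
\label{Jfinal}
\end{equation}
If $\mu_j\to\lambda_n$, then $\nu_n=O(|\lambda_n-\mu_j|)$ and the corresponding integral~(\ref{integral}) tends to zero. Equation~(\ref{Jfinal}) thus extends by continuity to every invertible $H$ with simple spectrum. Summing over $x$ with $\sum_x\nu_{nx}=1$, we find
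\begin{equation}
\sum_xJ_x=\sum_{n\ne m}W(\lambda_n,\lambda_m)-\sum_{n,x}(\re\nu_{nx})\ln|\nu_{nx}|^2 .
\label{pathwise}
\end{equation}

It remains to check integrability over the phases, since $\nu_{nx}$ can diverge where eigenvalues collide. We use the following theorem~\cite{PR}. If the coefficients of a monic polynomial of degree $N$ are $C^{N-1,1}$ functions on a bounded interval, then every continuous root has its derivative in $L^p$ for $1\le p<N/(N-1)$. The bound depends only on $N$, $p$, the interval and the norms of the coefficients. We apply this in the variable $\phi_x$, uniformly in the other phases. By Eq.~(\ref{g}), $\langle\sum_n|\nu_{nx}|^p\rangle<\infty$ for some $p>1$. The divided differences in Eq.~(\ref{Jfinal}) are bounded, so H\"older's inequality makes every term integrable. Hence $\langle J_x\rangle=0$, and Eq.~(\ref{pathwise}) proves Eq.~(\ref{sumrule}).

For $q=e^{-s+i\theta}$ with $s\ge0$, Eq.~(\ref{W}) reads $W=2\sum_{t\ge1}t^{-1}(1+ts)e^{-ts}\cos t\theta$. The partial sums are bounded by a constant times $1+\big|\ln|1-q|\big|$, so dominated convergence gives Eq.~(\ref{K}). We also note that $W\ge-2-\ln4$.

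To derive Eq.~(\ref{pencil}), observe that $A$ and $UA$ have the same law. We may therefore average Eq.~(\ref{sumrule}) over $M=AB^{-1}$. This is legitimate because $W$ is bounded below and, as the next calculation shows, the right side is absolutely integrable. For fixed $z$ the matrices
\[
A_z=\frac{A-zB}{\sqrt{1+|z|^2}},\qquad B_z=\frac{B+\bar zA}{\sqrt{1+|z|^2}}
\]
are independent and distributed as $A$ and $B$. This gives the rotation invariance stated above. At an eigenvalue $z$, the vectors $l$ and $\psi$ and the distribution $p$ depend on $A_z$ alone, while $r\propto B\psi\propto B_z\psi$. Given $A_z$, the products $l(x)(B_z\psi)_x$ equal a common constant times $\sqrt{p_x}\,\xi_x$, with independent standard complex Gaussians $\xi_x$. Thus
\[
\nu_x=\sqrt{p_x}\,\xi_x/Y,\qquad Y=\sum_x\sqrt{p_x}\,\xi_x .
\]
By the Kac-Rice formula~\cite{AW}, a mean sum over the zeros of $f(z)=\det(A-zB)$ is an integral over $z$ with weight $\delta^2(f)|f'|^2$. Here $f$ depends only on $A_z$, and $|f'|^2\propto|lB\psi|^2\propto|Y|^2$ with factors depending only on $z$ and $A_z$. Counting eigenvalues therefore multiplies the law of $\xi$ by $|Y|^2$, which has mean one. Now
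\[
\Big\langle|Y|^2\sum_x(\re\nu_x)\ln|\nu_x|^2\Big\rangle_\xi
=\sum_xp_x\big\langle|\xi_x|^2\ln(p_x|\xi_x|^2)\big\rangle_\xi-\big\langle|Y|^2\ln|Y|^2\big\rangle_\xi=\sum_xp_x\ln p_x ,
\]
because $Y$ has the same law as each $\xi_x$. Hence $S_p=2S$.

On the eigenvalue side we may replace $W$ by its average over rotations at fixed $u$. Then $v=|\lambda|^2/(1+|\lambda|^2)$ is uniform on $[0,1]$. Moreover $\mu=(\lambda+\eta)/(1-\bar\lambda\eta)$, where $|\eta|^2=u/(1-u)$ and the phase of $\eta$ is uniform. The average of $\ln|\lambda-\mu|^2$ is $\ln u-2\int_0^1\ln(1-v)\,dv=\ln u+2$. The ratio $\lambda/(\lambda-\mu)=(|\lambda|^2-\lambda/\eta)/(1+|\lambda|^2)$ has phase average $v$. By the symmetry between $\lambda$ and $\mu$, the divided difference in Eq.~(\ref{W}) averages to $2\int_0^1v\ln[v/(1-v)]\,dv=1$. The average of $W$ is therefore $-1-\ln u$, which proves Eq.~(\ref{pencil}).

Finally we derive Eq.~(\ref{anderson}). Let $V_x$ be the random part of $H_{xx}$, with density $\gamma(V)=e^{-|V|^2/\tau}/\pi\tau$. Write $\det(z-H)=P_x(y_x-V_x)$, where the principal minor $P_x$ and the rational function $y_x(z)$ do not depend on $V_x$. The eigenvalues that move with $V_x$ solve $y_x(\lambda_n)=V_x$, and $\nu_{nx}=\partial\lambda_n/\partial V_x=1/y_x'(\lambda_n)$. Changing variables from $V_x$ to $\lambda_n$ gives
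\begin{equation}
\Big\langle\sum_n\delta^2(z-\lambda_n)|\nu_{nx}|^2F_n\Big\rangle=\big\langle\gamma(y_x)\,F|_{V_x=y_x}\big\rangle .
\label{palm}
\end{equation}
In particular $\rho_O=\sum_x\langle\gamma(y_x)\rangle$. The minor $P_x$ is a nonzero polynomial in the Gaussian entries, and $y_x'$ is a nonzero rational function of them, since it tends to one when the other $V_y$ are large. All the logarithms below are therefore integrable.

Call the left side of Eq.~(\ref{anderson}) $\Lambda$. Integration by parts gives $\Lambda=[\sum_{m\ne n}\ln|\lambda_m-z|^2]-\langle\Phi\rangle+\ln\tau$. Let $\ell(y)$ and $b(y)$ be the mean and variance of $\ln|V-y|^2$, and let $\Phi_x=\ln|P_x|^2+\ell(y_x)$ be the average of $\Phi$ over $V_x$. By Eq.~(\ref{minor}), $\ln|P_x|^2=\ln|\nu_{nx}|^2+\sum_{m\ne n}\ln|\lambda_m-z|^2$ at $\lambda_n=z$. Using this as $F$ in Eq.~(\ref{palm}) and summing over $x$, we obtain
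\begin{equation}
\rho_O(\Lambda-S_O)=\sum_x\Big\{\Cov\big(\gamma(y_x),\Phi_x\big)-\big\langle\gamma(y_x)\,(\ell(y_x)-\ln\tau)\big\rangle\Big\}.
\label{remainder}
\end{equation}
For each $x$ we have $\Var\Phi=\langle b(y_x)\rangle+\Var\Phi_x$, and the heat equation gives $\partial_\tau\ell=\pi\gamma$. Varying the variance of one $V_x$ at a time yields
\[
\partial_\tau\Var\Phi=\sum_x\Big\{\langle(\partial_\tau b)(y_x)\rangle+2\pi\Cov\big(\gamma(y_x),\Phi_x\big)\Big\}.
\]
This turns Eq.~(\ref{remainder}) into Eq.~(\ref{anderson}). The quantity $\epsilon$ is the site and ensemble average of $-\tau\partial_\tau b-2\pi\tau\gamma\,(\ell-\ln\tau)$, which depends only on $y_x/\sqrt\tau$. The second part is bounded because $\gamma$ is Gaussian. The first is bounded because $\tau\partial_\tau b=\langle(|V|^2/\tau-1)(\ln|V-y|^2-\ell)^2\rangle_V$, and the central moments of $\ln|V-y|^2$ are continuous in $y$ and vanish at infinity. By the Efron-Stein inequality~\cite{ES}, $\Var\Phi$ is at most the sum over rows of the mean variance with all other rows fixed. With those rows fixed the determinant is a shifted circular Gaussian, so $\Var\Phi\le N\sup b$.

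If the means vanish and $z=0$, the average $[\,\cdot\,]$ is invariant under $H\to UH$. This map preserves $|P_x|$ and $p_x=|\nu_{nx}|^2/O_n=|P_x|^2/\sum_y|P_y|^2$. Along an orbit $1/O_n=|Y|^2$, where now $Y=\sum_x\sqrt{p_x}\,e^{i\phi_x}$ with uniform phases, and $\prod_{m\ne n}|\lambda_m|^2=|Y|^2\sum_y|P_y|^2$. The combination $\sum_{m\ne n}\ln|\lambda_m|^2+\sum_xp_x\ln|\nu_{nx}|^2$ that enters $\Lambda-S_O$ equals $\ln\sum_y|P_y|^2+\sum_xp_x\ln p_x$, which is constant on the orbit. The ordinary average is $[\,|Y|^2\,\cdot\,]$, and it agrees with $[\,\cdot\,]$ on such quantities. Passing to the ordinary average and to the entropy of $p$ thus adds only $[\,|Y|^2\ln|Y|^2]$. Since $[\,|Y|^2]=1$ and $[\,|Y|^4]\le2$, Jensen's inequality places this term between $0$ and $\ln2$.

To summarize, randomness of the local phases ties spectral correlations exactly to single-site response, in open systems as well as closed ones. Equations~(\ref{main}) and~(\ref{sumrule}) replace the $\sigma$-model assumptions of Ref.~\cite{TSA} by this one assumption, and they determine the correlations of an unperturbed system without any decoupling approximation. For Gaussian pencils they lead to the exact finite-size identity~(\ref{exactchi}) and, provided that levels do not cluster, to $\chi+D_1/d=1$ for complex spectra. Proving the absence of clustering, and bounding the remainder in Eq.~(\ref{anderson}) at an isolated critical point, remain open.

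\end{document}
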